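\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\N}{{\mathcal N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Av}{\operatorname{Av}}

\title{Radial nonlinear Schr\"odinger equations below $L^2$:\\
large data and the sharp range of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the pure-power nonlinear Schr\"odinger equation in dimensions $n\ge3$, with radial data in the scale-invariant Sobolev space of negative order. Hidano constructed global solutions for small data when $4/(n+1)<p-1<4/n$. We prove that the defocusing equation is globally well posed on this whole range for data of any size. For $n\ge4$ both results extend to the endpoint $p-1=4/(n+1)$. Below the endpoint the solution map is discontinuous at the origin, so the range is optimal. The main tools are an endpoint smoothing estimate and a Morawetz estimate for the low frequencies which holds uniformly in time.

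{\it Mathematics Subject Classification.} 35Q55, 35B65, 35B45.
\end{abstract}

\section{Introduction and results}

Our subject is the initial value problem
\begin{equation}\label{nls}
i\partial_tu+\Delta u=\lambda|u|^{p-1}u,\qquad u(0,x)=\varphi(x),\qquad t\in\R,\ x\in\R^n,
\end{equation}
with $\lambda\in\C$ and $2/n<p-1<4/n$. The scaling $u\mapsto R^{2/(p-1)}u(R^2t,Rx)$ preserves the norm of the data in $\dot H^{-s_0}(\R^n)$, where
$$
s_0=\frac2{p-1}-\frac n2\in\Bigl(0,\frac n2\Bigr).
$$
For real $\lambda$, all data in $L^2$ have global solutions (Tsutsumi \cite{Ts}). The critical small-data theory of Cazenave and Weissler \cite{CW} requires $p-1\ge4/n$, and below $L^2$ the Galilean symmetry is an obstruction to well-posedness \cite{CCT}. Hidano \cite{H} found that radial symmetry removes this obstruction: if $n\ge3$ and $4/(n+1)<p-1<4/n$, then small radial data in $\dot H^{-s_0}$ have global solutions. Guo and Wang \cite{GW} proved a similar theorem for $n\ge2$ and $s_0\le(n-1)/(2n+1)$. Fang and Wang \cite{FW} and Cho, Hwang and Ozawa \cite{CHO} replaced symmetry by angular regularity. As far as we know, the condition $p-1>4/(n+1)$, which means $s_0<1/2$, has been neither relaxed nor shown to be necessary.

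For large radial data there are two partial results. Killip, Masaki, Murphy and Vi\c san \cite{KMMV} showed that a defocusing solution is global and scatters {\it provided} that it stays bounded in $\dot H^{-s_0}$. Their theorem covers Hidano's range for $n\ge9$ and a part of it for $3\le n\le8$. Beceanu, Deng, Soffer and Wu \cite{BDSW} proved global existence, for either sign of $\lambda$, when $n\ge4$, $p$ is close to $1+4/n$, and the data have compact support.

We remove the smallness assumption for the defocusing equation, and we determine the range of $p$. Assume
\begin{equation}\label{range}
n\ge3,\qquad \frac4{n+1}\le p-1<\frac4n,\qquad (n,p)\ne(3,2),
\end{equation}
and put $U(t)=e^{it\Delta}$. By a {\it solution} we mean a radial function which satisfies
\begin{equation}\label{duh}
u(t)=U(t)\varphi-i\lambda\int_0^tU(t-\tau)|u(\tau)|^{p-1}u(\tau)\,d\tau
\end{equation}
and belongs, on compact time intervals, to the scale-invariant space $X$ defined in (\ref{spaces}). For $s_0<1/2$ this is the weighted Lebesgue space of \cite{H}.

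\begin{theorem}\label{main}
Suppose that $(\ref{range})$ holds.

{\rm(i)} Let $\lambda\in\C$. There is $\delta>0$ such that every radial $\varphi$ with $\|\varphi\|_{\dot H^{-s_0}}\le\delta$ has a unique global solution $u\in C(\R;\dot H^{-s_0})$. It satisfies
$$
\sup_{t\in\R}\|u(t)\|_{\dot H^{-s_0}}+\|u\|_X\le C\|\varphi\|_{\dot H^{-s_0}},
$$
and $U(-t)u(t)$ converges in $\dot H^{-s_0}$ as $t\to\pm\infty$.

{\rm(ii)} Let $\lambda>0$. Every radial $\varphi\in\dot H^{-s_0}$, of any size, has a unique global solution $u\in C(\R;\dot H^{-s_0})$. The map $\varphi\mapsto u$ is locally Lipschitz into $C([-T,T];\dot H^{-s_0})$ for each $T$. The same statements hold in the larger space $H^{-s_0}$. In both cases
$$
\sup_{t\in\R}\|u(t)\|_{H^{-s_0}}<\infty,
$$
and there are $\varphi_\pm\in H^{-s_0}$ such that, for every $\kappa>0$,
\begin{equation}\label{free}
\lim_{t\to\pm\infty}\int_{|\xi|>\kappa}|\xi|^{-2s_0}\bigl|\hat u(t,\xi)-e^{-it|\xi|^2}\hat\varphi_\pm(\xi)\bigr|^2d\xi=0.
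\end{equation}
\end{theorem}

Part (i) is new only at the endpoint $p-1=4/(n+1)$. Part (ii) is new throughout (\ref{range}). The next theorem shows that neither part extends to smaller powers.

\begin{theorem}\label{ill}
Suppose that $n\ge3$, $2/n<p-1<4/(n+1)$ and $\lambda\in\C\setminus\{0\}$. There are radial Schwartz functions $\varphi_N$ with $\|\varphi_N\|_{\dot H^{-s_0}}\to0$, a function $\zeta\in C_0^\infty((0,1)\times\R^n)$ and a constant $c>0$ with the following property. If $N$ is large and the $L^2$-solution $u_N$ with data $\varphi_N$ exists on $[0,1]$, as it always does for real $\lambda$, then
$$
\Bigl|\iint u_N\,\bar\zeta\,dx\,dt\Bigr|\ge c.
$$
\end{theorem}

Thus the solution map is not continuous at the origin, even as a map into distributions. For $n\ge4$, the radial problem is well posed in $\dot H^{-s_0}$ exactly when $p-1\ge4/(n+1)$.

The proof of Theorem \ref{main} (ii) rests on the following observation. After rescaling, the low-frequency part $\ell$ of $u$ has small mass, and radial symmetry gives $|\ell|^{p-1}\lesssim\jx^{-(p-1)(n-1)/2}$. Under (\ref{range}) this is a short-range potential. Smoothing estimates therefore control the high frequencies for all time in terms of a weighted $L^2$ norm of $\nabla\ell$. The Morawetz identity \cite{LS} bounds that norm by the mass of $\ell$. Finally, the increment of this mass is quadratic in the quantities just estimated, so no bound depends on the length of the time interval. The use of an almost conserved quantity follows the $I$-method \cite{CKSTT}. The combination of a low-frequency Morawetz estimate with weighted estimates for the high frequencies comes from the work of Tao, Vi\c san and Zhang \cite{TVZ} on the mass-critical equation; see also Dodson \cite{D}.

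The weighted $L^q$ estimates of \cite{H} break down at $s_0=1/2$. We replace them by an estimate with a local exponent below $2$ and a summation exponent above $2$. Norms of this shape are familiar from refined restriction estimates \cite{MVV}. Theorem \ref{ill} is proved by letting three fast waves create a zero mode through a resonance, a mechanism used for non-radial data in \cite{CDS,CaK}. To reach every $s_0>1/2$ we repeat the interaction along a long train of pulses passing through the origin.

Three questions are left open. The first is the single case $(n,p)=(3,2)$, where the potential above is no longer short-range. The second is global existence for large focusing data. The third is whether large defocusing solutions scatter in $\dot H^{-s_0}$: the limit (\ref{free}) does not exclude a transfer of mass towards frequency zero.

Large radial data have recently been treated in other critical spaces as well. Shen and Wu \cite{SW} proved global existence for the defocusing quadratic equation in $L^2(\R^3;|x|\,dx)$. Chen, Shen, Su, Wu and Zhao \cite{CSSWZ} proved scattering for the defocusing cubic equation in $\dot H^{1/2}(\R^3)$. Both papers rely on the pseudoconformal energy, which plays no role here.

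Section 2 contains the linear estimates. The two parts of Theorem \ref{main} are proved in Sections 3 and 4, and Theorem \ref{ill} in Section 5.

\section{Weighted space-time estimates}

From now on $n\ge3$ and $\nu=(n-1)/2$. All function spaces consist of functions radial in $x$, and we write $u(t,r)$ with $r=|x|$. Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_\kappa$ be the multiplier with symbol $\chi(\xi/\kappa)$, and put
$$
P=P_1,\qquad \Gamma F(t)=\int_0^tU(t-\tau)F(\tau)\,d\tau .
$$
Integrals of this kind are defined by pairing with free solutions.

For a function $g$ of $t$ and for $r>0$, let $I$ run over the intervals $[jr^2,(j+1)r^2)$, $j\in{\bf Z}$, and set
$$
[g]_{r;q,\beta}=\Bigl(\sum_I\Bigl(\frac1{r^2}\int_I|g|^q\,dt\Bigr)^{\beta/q}\Bigr)^{1/\beta},\qquad
\|u\|_{X^\mu_{q,\beta}}=\Bigl(\int_0^\infty\bigl(r^\mu[u(\cdot,r)]_{r;q,\beta}\bigr)^\beta\,\frac{dr}r\Bigr)^{1/\beta}.
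$$
For an interval $J$, the norm of $u$ in $X^\mu_{q,\beta}(J)$ is that of $1_Ju$. These norms increase with $q$, and a translation in time changes them by a factor at most $2$. Moreover
\begin{gather}
\|u\|_{X^\mu_{q,q}}=c\,\bigl\||x|^{\mu-(n+2)/q}u\bigr\|_{L^q(\R\times\R^n)},\label{leb}\\
\iint|uv|\,dx\,dt\lesssim\|u\|_{X^\mu_{q,\beta}}\|v\|_{X^{n+2-\mu}_{q',\beta'}}.\label{hol}
\end{gather}

Let $d\sigma$ be the surface measure on the unit sphere, and put $B(y)=y^\nu\widehat{d\sigma}(y)$ for $y>0$. This function is real. By the standard bounds for Bessel functions \cite[Chapter VIII]{St}, and since $\nu\ge1$,
\begin{equation}\label{bes}
|B(y)|\lesssim\min(1,y)^\nu,\qquad |B'(y)|\lesssim1,\qquad B(y)=2c_n\cos(y-\nu\pi/2)+O(1/y),
\end{equation}
with $c_n>0$. For $\gamma(t)=\int e^{-it\omega}\tilde\gamma(\omega)\,d\omega$, let $M_r$ be the operator which multiplies $\tilde\gamma$ by $m_r(\omega)=B(r\sqrt\omega)1_{\omega>0}$. As in \cite{H}, polar coordinates and the substitution $\omega=|\xi|^2$ give
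\begin{equation}\label{rep}
r^\nu(U(t)\varphi)(r)=(M_r\gamma)(t),\qquad \tilde\gamma(\omega)=c\,\omega^{(\nu-1)/2}\hat\varphi(\sqrt\omega)1_{\omega>0}.
\end{equation}
Here $\|\gamma\|_{L^2(\R)}$ is a constant multiple of $\|\varphi\|_{\dot H^{-1/2}}$, so that
\begin{equation}\label{kato}
\sup_{r>0}r^\nu\|(U(\cdot)\varph i)(r)\|_{L^2(\R)}\lesssim\|\varphi\|_{\dot H^{-1/2}}.
\end{equation}
The decay of $\widehat{d\sigma}$ and the Schwarz inequality also give, for radial $w$,
\begin{equation}\label{rad}
|w(x)|\lesssim\jx^{-\nu}\|w\|_{L^2}\qquad\text{if }\operatorname{supp}\hat w\subset\{|\xi|\le2\}.
\end{equation}

For $q=\beta$ the first estimate below is Theorem 2.1 of \cite{H}.

\begin{theorem}\label{str}
Suppose that $2\le q,\beta<\infty$ and $\frac12-\frac2q<s<\frac n2-\frac2\beta$. Then
\begin{equation}\label{hom}
\|U(t)\varphi\|_{X^{n/2-s}_{q,\beta}}\lesssim\|\varphi\|_{\dot H^s}.
\end{equation}
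\end{theorem}

\begin{proof}
Let $\varphi=\sum\varphi_k$ be a Littlewood--Paley decomposition, $k\in2^{\bf Z}$, and put $w(t)=(U(t)\varphi_k)(r)$. By (\ref{bes}) and (\ref{rep}), $w$ has its spectrum in $|\omega|\le4k^2$, and
$$
\|w\|_{L^2}\lesssim r^{-\nu}\min(1,kr)^\nu k^{-1/2}\|\varphi_k\|_{L^2}.
$$
Divide $\R$ into intervals $K$ of length $k^{-2}$ and let $w_K=\sup_K|w|$. Since $w_K^2\lesssim k^2\int_K|w|^2+k^{-2}\int_K|w'|^2$, we have $\sum w_K^2\lesssim k^2\|w\|_{L^2}^2$.

If $kr\ge1$, each $K$ meets at most two intervals $I$, and
$$
\Bigl(\frac1{r^2}\int_I|w|^q\Bigr)^{1/q}\le(kr)^{-2/q}\Bigl(\sum_{K\cap I\ne\emptyset}w_K^2\Bigr)^{1/2}.
$$
Hence $[w]_{r;q,\beta}\lesssim(kr)^{-2/q}k\|w\|_{L^2}$. If $kr\le1$, each $I$ meets at most two intervals $K$, and each $K$ meets $O((kr)^{-2})$ intervals $I$. Hence $[w]_{r;q,\beta}\lesssim(kr)^{-2/\beta}k\|w\|_{L^2}$. It follows that
$$
r^{n/2-s}[(U(\cdot)\varphi)(r)]_{r;q,\beta}\lesssim\sum_k\min\bigl((kr)^{\frac n2-\frac2\beta-s},(kr)^{\frac12-\frac2q-s}\bigr)\,k^s\|\varphi_k\|_{L^2}.
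$$
The first exponent is positive and the second is negative. Young's inequality over dyadic scales and the inclusion $\ell^2\subset\ell^\beta$ give (\ref{hom}).
\end{proof}

Theorem \ref{str} requires $s>-1/2$. The endpoint is reached by taking $q<2$.

\begin{theorem}\label{end}
Suppose that $1<q<2<\beta<\infty$. Then $(\ref{hom})$ holds with $s=-1/2$.
\end{theorem}

\begin{proof}
Write $\|g\|_{r;q,\beta}=r[g]_{r;q,\beta}$. Then $\|g\|_{r;2,2}=\|g\|_{L^2}$, and the dual norm of $\|\cdot\|_{r;q,\beta}$ is $\|\cdot\|_{r;q',\beta'}$. We claim that for $r\le R$
\begin{equation}\label{orth}
\|M_RM_rg\|_{R;q,\beta}\lesssim(r/R)^{\theta}\|g\|_{r;2,\beta'},\qquad \theta=\Bigl(\frac1q-\frac12\Bigr)\Bigl(1-\frac2\beta\Bigr).
\end{equation}
By interpolation of vector-valued sequence spaces, it is enough to check the cases $\beta=2$ and $\beta=\infty$. The first follows from $q<2$ and the uniform boundedness of $M_r$ on $L^2$.

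In the second case we may assume that $g$ is supported in one interval $I$ of length $r^2$, with center $t_I$. Since $|B(y)|\lesssim y$ and $|B'|\lesssim1$, the symbol $m_Rm_r$ is Lipschitz on $\R$ with constant $O(rR)$. By Plancherel's theorem, $w=M_RM_rg$ therefore satisfies
$$
\|w\|_{L^2}+(rR)^{-1}\|(t-t_I)w\|_{L^2}\lesssim\|g\|_{L^2}.
$$
H\"older's inequality gives $\|w\|_{L^q}\lesssim(rR)^{1/q-1/2}\|g\|_{L^2}$. Thus
$$
\|w\|_{R;q,\infty}\le R^{1-2/q}\|w\|_{L^q}\lesssim(r/R)^{1/q-1/2}\|g\|_{L^2},
$$
and (\ref{orth}) follows.

Now let $g_r(t)$ be bounded, with compact support in $\R\times(0,\infty)$, and put $A(r)=\|g_r\|_{r;q',\beta'}$. Since $q'>2$, we have $\|g_r\|_{r;2,\beta'}\le A(r)$. The operators $M_r$ are self-adjoint, so (\ref{orth}) and Young's inequality yield
$$
\Bigl\|\int_0^\infty M_rg_r\,\frac{dr}r\Bigr\|_{L^2}^2
\lesssim\iint_{r\le R}\Bigl(\frac rR\Bigr)^\theta A(r)A(R)\,\frac{dr}r\frac{dR}R
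\lesssim\|A\|^2_{L^{\beta'}(dr/r)}.
$$
By duality, $\int_0^\infty\|M_r\gamma\|_{r;q,\beta}^\beta\,dr/r\lesssim\|\gamma\|_{L^2}^\beta$. In view of (\ref{rep}), this is the assertion.
\end{proof}

\begin{corollary}\label{loc}
Let $q,\beta,s$ be as in Theorem $\ref{str}$ or Theorem $\ref{end}$, and let $J$ be bounded. Then $\jx^{-\nu}\in X^{n/2-s}_{q,\beta}(J)$, and $\|U(t)\varphi\|_{X^{n/2-s}_{q,\beta}(J)}\le C_J\|\varphi\|_{H^s}$.
\end{corollary}

\begin{proof}
The function $r^{n/2-s}\langle r\rangle^{-\nu}[1_J]_{r;q,\beta}$ is $O(r^{n/2-s-2/\beta})$ as $r\to0$ and $O(r^{1/2-s-2/q})$ as $r\to\infty$. This gives the first claim. For the second, apply (\ref{rad}) to $U(t)P\varphi$ and (\ref{hom}) to $(1-P)\varphi$.
\end{proof}

For the inhomogeneous equation we use the argument of Christ and Kiselev \cite{CK}. We include it because our spaces are not Lebesgue spaces in time.

\begin{lemma}\label{ck}
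Let $J\ni0$ be an interval, let $\Pi$ be $1$ or $1-P$, and let $H$ be $H^s$ or $\dot H^s$ with $|s|\le1/2$. For $i=1,2$ let $\A_i$ have the norm $\|W_iu\|_{X^{\mu_i}_{q_i,\beta_i}(J)}$, where $W_i(r)>0$ is a weight and
$$
1\le q_1\le\beta_1<q_2\le\beta_2<\infty.
$$
Assume that $\A_2$ embeds in $L^1_{\rm loc}$. Suppose that, for all $F\in\A_1$, the function $\Phi=\Pi\int_JU(-\tau)F(\tau)\,d\tau$ satisfies $\|\Phi\|_H+\|U(t)\Phi\|_{\A_2}\lesssim\|F\|_{\A_1}$. Then $U(-t)\Pi\Gamma F(t)$ is continuous in $H$ and has limits at the ends of $J$, and
$$
\sup_{t\in J}\|\Pi\Gamma F(t)\|_H+\|\Pi\Gamma F\|_{\A_2}\lesssim\|F\|_{\A_1}.
$$
\end{lemma}

\begin{proof}
By dominated convergence, $\|1_{J'}F\|_{\A_1}$ depends continuously on the endpoints of the interval $J'$, and tends to $0$ when $J'$ shrinks to a point or moves to infinity. This proves the assertions concerning $H$.

For disjoint intervals $J_k$, the inequalities $q_i\le\beta_i$ give
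\begin{equation}\label{disj}
\sum_k\|1_{J_k}F\|_{\A_1}^{\beta_1}\le\|F\|_{\A_1}^{\beta_1},\qquad
\Bigl\|\sum_k1_{J_k}w_k\Bigr\|_{\A_2}^{q_2}\le\sum_k\|w_k\|_{\A_2}^{q_2}.
\end{equation}
We may assume that $J=[0,T]$ and $\|F\|_{\A_1}=1$. Bisect $J$ repeatedly, each time into two parts on which $F$ has equal norms. On each of the $2^j$ intervals of generation $j$, the norm of $F$ is at most $2^{-j/\beta_1}$. Let $\Phi(t)=U(-t)\Pi\Gamma F(t)$, and let $\Phi_j(t)$ be the value of $\Phi$ at the left end of the interval of generation $j$ containing $t$. Then $\Phi_0=0$ and $\Phi_j\to\Phi$ uniformly in $H$. By the hypothesis and (\ref{disj}),
$$
\|U(t)(\Phi_{j+1}(t)-\Phi_j(t))\|_{\A_2}\lesssim2^{j/q_2-j/\beta_1},
$$
which is summable in $j$.
\end{proof}

\section{Proof of Theorem \ref{main} (i)}

Put $a=p-1$ and $f(z)=|z|^az$. In this section and the next we assume (\ref{range}). Then $0<s_0\le1/2$ and
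\begin{equation}\label{short}
1<a\nu<2.
\end{equation}
Also $a>1$ if $n=3$, and $a<1$ if $n\ge4$. We begin by fixing the exponents.

\begin{proposition}\label{exp}
There are $q,\beta$ and $\eta\in[0,s_0]$ such that
\begin{gather}
p<q\le\beta,\qquad 2<\beta<p\min(q,2),\label{e1}\\
\frac2\beta+\eta>s_0+\frac12,\qquad \frac{2p}q+p\eta<s_0+\frac32.\label{e2}
\end{gather}
They can be chosen with $q=\beta$ and $\eta=0$ if $s_0<1/2$, and with $q<2$ if $s_0=1/2$.
\end{proposition}

\begin{proof}
Let $s_0<1/2$. The inequality $a\nu>1$ is equivalent to $p(s_0+\frac12)<s_0+\frac32$. So we can choose $q=\beta$ with
$$
\max\Bigl(\frac1p,\ s_0+\frac12\Bigr)<\frac2q<\min\Bigl(1,\ \frac{s_0+3/2}p\Bigr).
$$
This is the choice made in \cite{H}, and it implies (\ref{e1}) and (\ref{e2}) with $\eta=0$. If $s_0=1/2$, then $n\ge4$ and $p<2$. Fix $0<\eta<\min(1/2,\,2/p-1)$, and then take $q<2<\beta$ close enough to $2$.
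\end{proof}

With $\tilde q=(q/p)'$ and $\tilde\beta=(\beta/p)'$, define
\begin{equation}\label{spaces}
X=X^{2/a}_{q,\beta},\qquad \N=X^{2p/a}_{q/p,\beta/p},\qquad \N^*=X^{n/2-s_0}_{\tilde q,\tilde\beta}.
\end{equation}
By (\ref{e1}) we have $2<\tilde\beta\le\tilde q<\infty$. By (\ref{e2}),
\begin{equation}\label{dualexp}
\frac12-\frac2{\tilde q}<s_0-p\eta\le s_0<\frac n2-\frac2{\tilde\beta}.
\end{equation}

\begin{proposition}\label{est}
Let $J\ni0$ be an interval. Then
\begin{gather}
\|U(t)\varphi\|_X\lesssim\|\varphi\|_{\dot H^{-s_0}},\label{a1}\\
\|f(u)-f(v)\|_{\N(J)}\lesssim\bigl(\|u\|_{X(J)}+\|v\|_{X(J)}\bigr)^a\|u-v\|_{X(J)},\label{a2}\\
\sup_{t\in J}\|\Gamma F(t)\|_{\dot H^{-s_0}}+\|\Gamma F\|_{X(J)}\lesssim\|F\|_{\N(J)},\label{a3}
\end{gather}
with constants independent of $J$. The function $U(-t)\Gamma F(t)$ is continuous in $\dot H^{-s_0}$ and has limits at the ends of $J$. If $J$ is bounded, then also
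\begin{equation}\label{a4}
\|U(t)\varphi\|_{X(J)}\le C_J\|\varphi\|_{H^{-s_0}},\qquad \int_J\int|F|\jx^{-\nu}\,dx\,dt\le C_J\|F\|_{\N(J)}.
\end{equation}
\end{proposition}

\begin{proof}
Since $2/a=n/2+s_0$, estimate (\ref{a1}) is Theorem \ref{str} if $s_0<1/2$ and Theorem \ref{end} if $s_0=1/2$. Estimate (\ref{a2}) is H\"older's inequality. By (\ref{hol}), the spaces $\N$ and $\N^*$ are paired by integration. So (\ref{a4}) follows from Corollary \ref{loc} and (\ref{dualexp}); in particular $X$ embeds in $L^p_{\rm loc}$. By (\ref{dualexp}) and Theorem \ref{str}, $\|U(t)g\|_{\N^*}\lesssim\|g\|_{\dot H^{s_0}}$. Hence
$$
\Bigl\|\int U(-\tau)F(\tau)\,d\tau\Bigr\|_{\dot H^{-s_0}}\lesssim\|F\|_\N .
$$
The remaining claims follow from Lemma \ref{ck}, because $\beta/p<q$.
\end{proof}

\begin{proposition}\label{lwp}
Let $\lambda\in\C$. There is $\delta_0>0$ such that, if $\varphi\in H^{-s_0}$ and $\|U(t)\varphi\|_{X(J)}\le\delta_0$, then $(\ref{duh})$ has a solution on $J$ with $\|u\|_{X(J)}\le2\|U(t)\varphi\|_{X(J)}$. Solutions are unique, and every solution satisfies $u-U(t)\varphi\in C(J;\dot H^{-s_0})$.

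If $u$ is a solution on a compact interval $J$, then all data near $\varphi$ in $H^{-s_0}$ have solutions on $J$. The map $\varphi\mapsto u-U(t)\varphi$ is Lipschitz from this neighborhood into $X(J)\cap C(J;\dot H^{-s_0})$.
\end{proposition}

\begin{proof}
By (\ref{a2}) and (\ref{a3}), the right side of (\ref{duh}) is a contraction on the ball of radius $2\|U(t)\varphi\|_{X(J)}$ in $X(J)$. Two such solutions differ in $X(J)$ by at most twice the difference of the free solutions.

Any solution has small $X$ norm on short intervals, so (\ref{a2}) and (\ref{a3}) give uniqueness. For the last assertion, divide $J$ into finitely many intervals on which $u$ is small in $X$. By (\ref{a3}), the free evolution of $u$ from an endpoint of such an interval is small there as well. Now apply the first part and (\ref{a4}) on these intervals in turn.
\end{proof}

Theorem \ref{main} (i) follows from Propositions \ref{est} and \ref{lwp} with $J=\R$. \hfill$\Box$

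\section{Proof of Theorem \ref{main} (ii)}

Put $b=a\nu/2$, so that $1/2<b<1$ by (\ref{short}). We use the space-time norms
\begin{gather*}
\|w\|_Y=\|\jx^{-b}w\|_{L^2},\qquad \|F\|_{Y'}=\|\jx^bF\|_{L^2},\\
\|w\|_S=\|\jx^{-\eta}w\|_X+\|w\|_Y+\|\jx^{-1/p}w\|_{L^p},
\end{gather*}
where the last term is present only when $n=3$. Convolution in $x$ with a kernel $k$ such that $\jx k\in L^1$ is bounded on $Y$, on $Y'$ and on $\jx^{1/p}L^p$. Writing $(1-P_\kappa)F$ as an average of differences $F(x)-F(x-y)$, we also see that $\|(1-P_\kappa)F\|_{Y'}\le C_\kappa\|\nabla F\|_{Y'}$.

Suppose that $w(t)$ is radial, has its spectrum in $|\xi|\le2$, and satisfies $\|w(t)\|_{L^2}\le m$. Then $|w|^a\lesssim m^a\jx^{-2b}$ by (\ref{rad}). Consequently
\begin{equation}\label{pot}
\bigl\||w|^av\bigr\|_{Y'}\lesssim m^a\|v\|_Y,\qquad \|(1-P_\kappa)f(w)\|_{Y'}\le C_\kappa m^a\|\nabla w\|_Y.
\end{equation}

We quote one estimate, due to Kato and Yajima \cite{KY}; it is also the case $q=\tilde q=2$, $\alpha=\tilde\alpha=b$ of \cite[Theorem 2.2]{H}. For $n\ge3$ and $1/2<b<1$,
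\begin{equation}\label{ky}
\bigl\||x|^{-b}|D_x|^{2-2b}\Gamma F\bigr\|_{L^2(\R\times\R^n)}\lesssim\bigl\||x|^bF\bigr\|_{L^2(\R\times\R^n)}.
\end{equation}

\begin{proposition}\label{high}
Let $w=(1-P)(U(t)\varphi+\Gamma F_1+\Gamma F_2)$. On any interval $[0,T]$, with a constant independent of $T$,
$$
\sup_t\|w(t)\|_{\dot H^{-s_0}}+\|w\|_S\lesssim\|\varphi\|_{H^{-s_0}}+\|F_1\|_{Y'}+\|\jx^{-p\eta}F_2\|_\N .
$$
\end{proposition}

\begin{proof}
Let $\hat g$ vanish for $|\xi|<1$, so that $\|g\|_{\dot H^s}$ increases with $s$. We have
\begin{gather}
\|U(t)g\|_S\lesssim\|g\|_{\dot H^{-s_0}},\label{h1}\\
\|\jx^{-\eta}U(t)g\|_{X^{2/a}_{\beta,\beta}}\lesssim\|g\|_{L^2},\label{h2}\\
\|\jx^{p\eta}U(t)g\|_{\N^*}\lesssim\|g\|_{\dot H^{s_0}}.\label{h3}
\end{gather}
The first two terms of the $S$ norm in (\ref{h1}) are bounded by (\ref{a1}) and (\ref{kato}). For the third, where $n=3$ and $p>2$, apply Theorem \ref{str} with both exponents equal to $p$ and with $s=3/2-4/p\le-s_0$. By (\ref{leb}) this bounds $|x|^{-1/p}U(t)g$ in $L^p$. Estimate (\ref{h2}) is Theorem \ref{str} with $s=\eta-s_0\le0$, which is allowed by (\ref{e2}). Estimate (\ref{h3}) is Theorem \ref{str} with $s=s_0$ and $s=s_0-p\eta$, which are allowed by (\ref{dualexp}).

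The free term is covered by (\ref{h1}). By duality, (\ref{h1}) and (\ref{h3}) give
\begin{equation}\label{dual}
\begin{split}
\Bigl\|(1-P)\int U(-\tau)F_1\,d\tau\Bigr\|_{L^2}&\lesssim\|F_1\|_{Y'},\\
\Bigl\|(1-P)\int U(-\tau)F_2\,d\tau\Bigr\|_{\dot H^{-s_0}}&\lesssim\|\jx^{-p\eta}F_2\|_\N .
\end{split}
\end{equation}
These imply the bound in $\dot H^{-s_0}$. Since $\beta/p<\min(q,2)$, Lemma \ref{ck} and (\ref{h1}) bound $(1-P)\Gamma F_2$ in $S$.

It remains to bound $(1-P)\Gamma F_1$ in $S$. Since $\beta>2$, Lemma \ref{ck} and (\ref{h2}) bound its product with $\jx^{-\eta}$ in $X^{2/a}_{\beta,\beta}\subset X$. When $n=3$, the $L^p$ term is treated in the same way, since $p>2$. The bound in $Y$ follows from (\ref{ky}), because the kernel of $(1-P)|D_x|^{2b-2}$ is integrable and decays rapidly.
\end{proof}

We come to the main a priori estimate. For a solution $u$ put
$$
\ell=Pu,\qquad h=u-\ell,\qquad G=|\nabla\ell|+\jx^{-1}|\ell|,
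$$
and, with all norms taken over $[0,T]$,
$$
\Lambda(T)=\sup_t\bigl(\|\ell(t)\|_{L^2}+\|h(t)\|_{\dot H^{-s_0}}\bigr)+\|h\|_S+\|G\|_Y.
$$

\begin{proposition}\label{apriori}
Let $\lambda>0$. There are $\eps_0,C_0>0$ such that every solution on $[0,T]$ with $\eps:=\|\varphi\|_{H^{-s_0}}\le\eps_0$ satisfies $\Lambda(T)\le C_0\eps$. The constants do not depend on $T$.
\end{proposition}

\begin{proof}
Since $f(u)\in\N([0,T])$, Proposition \ref{high} shows that $\Lambda(T)$ is finite. It is continuous in $T$, and $\Lambda(0)\lesssim\eps$. By (\ref{a4}), (\ref{rad}) and duality, $Pf(u)\in L^1(0,T;L^2)$. Hence $\ell$ is absolutely continuous with values in every $H^k$, and
\begin{equation}\label{low}
i\partial_t\ell+\Delta\ell=\lambda Pf(u).
\end{equation}
This justifies the identities below. We write $\Lambda=\Lambda(T)$ and $\langle v,w\rangle=\int v\bar w\,dx$.

\smallskip
{\it Step 1. High frequencies.} Split $D=f(u)-f(\ell)$ as $D_1+D_2$, according as $|h|\le|\ell|$ or $|h|>|\ell|$. Then $|D_1|\lesssim|\ell|^a|h|$ and $|D_2|\lesssim|h|^p$. By (\ref{pot}) and the definition of $\N$,
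\begin{equation}\label{src}
\|D_1\|_{Y'}+\|\jx^{-p\eta}D_2\|_\N\lesssim\Lambda^p,\qquad \|(1-P_\kappa)f(\ell)\|_{Y'}\le C_\kappa\Lambda^p.
\end{equation}
Since $1-P=(1-P)(1-P_{1/2})$, Proposition \ref{high} gives
\begin{equation}\label{s1}
\sup_t\|h(t)\|_{\dot H^{-s_0}}+\|h\|_S\lesssim\eps+\Lambda^p.
\end{equation}

\smallskip
{\it Step 2. The mass of $\ell$.} Put $\ell_1=P\ell$ and $h_1=u-\ell_1=h+Ph$. By (\ref{low}),
$$
\frac12\frac d{dt}\|\ell\|_{L^2}^2=\lambda\int\Ima\bigl(f(u)\bar\ell_1\bigr)\,dx.
$$
We use the pointwise identity
$$
\Ima\bigl(f(u)\bar\ell_1\bigr)=\bigl(|u|^a-|\ell_1|^a\bigr)\Ima(h_1\bar\ell_1)-\Ima\bigl(f(\ell_1)\bar h_1\bigr).
$$
Since $P_{1/2}h_1=0$, the last term contributes at most
$$
\|(1-P_{1/2})f(\ell_1)\|_{Y'}\|h_1\|_Y\lesssim\Lambda^a\|\nabla\ell\|_Y\|h\|_Y\lesssim\Lambda^{p+1}
$$
to the space-time integral, by (\ref{pot}).

If $n\ge4$, the first term is at most $|\ell_1|^a|h_1|^2$, because $|y^a-1|\le|y-1|$ for $y\ge0$ and $a\le1$. If $n=3$, it is $O(|\ell_1|^a|h_1|^2+|\ell_1||h_1|^p)$, and $|\ell_1|\lesssim\Lambda\jx^{-1}$. In both cases its integral is $O(\Lambda^{p+1})$. Thus
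\begin{equation}\label{s2}
\sup_t\|\ell(t)\|_{L^2}^2\lesssim\eps^2+\Lambda^{p+1}.
\end{equation}

\smallskip
{\it Step 3. The Morawetz estimate for $\ell$.} Let $\rho=(r^2+R^2)^{1/2}$. Then
\begin{gather*}
\partial_r^2\rho=\frac{R^2}{\rho^3},\qquad \Delta\rho=\frac{n-1}\rho+\frac{R^2}{\rho^3},\\
-\Delta^2\rho=\frac{(n-1)(n-3)}{\rho^3}+\frac{6(n-3)R^2}{\rho^5}+\frac{15R^4}{\rho^7}.
\end{gather*}
Define $\phi=\int_1^\infty(\rho-R)R^{-2b}\,dR$. Since $2b>1$, we have
$$
|\nabla\phi|\lesssim1,\qquad 0\le\Delta\phi\lesssim\jx^{-1},\qquad \partial_r^2\phi\gtrsim\jx^{-2b},\qquad -\Delta^2\phi\gtrsim\jx^{-2-2b}.
$$
The last two bounds come from the range $\jx\le R\le2\jx$.

The operator $A=\nabla\phi\cdot\nabla+\frac12\Delta\phi$ is skew-symmetric, and $|A\ell|\lesssim G$. From (\ref{low}) and integration by parts,
\begin{align*}
\frac12\frac d{dt}\Ima\langle A\ell,\ell\rangle
={}&\int\Bigl(\partial_r^2\phi\,|\nabla\ell|^2-\frac14\Delta^2\phi\,|\ell|^2+\frac{\lambda a}{2(p+1)}\Delta\phi\,|\ell|^{p+1}\Bigr)dx\\
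&+\lambda\Rea\langle D,PA\ell\rangle-\lambda\Rea\langle(1-P)f(\ell),A\ell\rangle .
\end{align*}
The third term in the integral is nonnegative because $\lambda>0$. With $z=PA\ell$, it follows that
$$
\|G\|_Y^2\lesssim\sup_t\|\ell(t)\|_{L^2}^2+\|(1-P)f(\ell)\|_{Y'}\|G\|_Y+\|D_1\|_{Y'}\|z\|_Y+\iint|h|^p|z|\,dx\,dt .
$$
Here $\|z\|_Y\lesssim\Lambda$, and $|z|\lesssim\Lambda\jx^{-\nu}$ by (\ref{rad}). The two middle terms are $O(\Lambda^{p+1})$ by (\ref{src}). So is the last one. Indeed, for $n\ge4$ we have
$$
|h|^p|z|\le|z|^a(|h|^2+|z|^2)\lesssim\Lambda^a\jx^{-2b}(|h|^2+|z|^2),
$$
and for $n=3$ we have $|h|^p|z|\lesssim\Lambda\jx^{-1}|h|^p$. Together with (\ref{s2}), this gives
\begin{equation}\label{s3}
\|G\|_Y^2\lesssim\eps^2+\Lambda^{p+1}.
\end{equation}

By (\ref{s1}), (\ref{s2}) and (\ref{s3}), we have $\Lambda\lesssim\eps+\Lambda^{(p+1)/2}+\Lambda^p$, with a constant independent of $T$. The proposition follows by continuity in $T$.
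\end{proof}

We now complete the proof of Theorem \ref{main} (ii). Let $\varphi\in H^{-s_0}$ be radial. Since $\overline{u(-t)}$ solves the same equation, it is enough to consider $t\ge0$. For $\varphi_R(x)=R^{2/a}\varphi(Rx)$, dominated convergence gives
$$
\|\varphi_R\|_{H^{-s_0}}^2=\int(R^{-2}+|\xi|^2)^{-s_0}|\hat\varphi(\xi)|^2\,d\xi\longrightarrow0\qquad(R\to0).
$$
The conclusions are invariant under this scaling, so we may assume that $\eps=\|\varphi\|_{H^{-s_0}}$ is as small as we wish.

By (\ref{a4}) and Proposition \ref{lwp}, there is $\delta_1>0$ such that a solution with $\|u(t_0)\|_{H^{-s_0}}\le\delta_1$ continues to time $t_0+1$. By Proposition \ref{apriori}, $\|u(t)\|_{H^{-s_0}}\lesssim\eps$ as long as $u$ exists. For small $\eps$ the solution is therefore global and bounded in $H^{-s_0}$. Uniqueness, continuity in time and Lipschitz dependence, in both $\dot H^{-s_0}$ and $H^{-s_0}$, follow from Proposition \ref{lwp}.

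Finally, (\ref{src}) now holds on $[0,\infty)$. The estimates (\ref{dual}) remain true, with constants depending on $\kappa$, when $P$ is replaced by $P_\kappa$. Since
$$
(1-P_\kappa)f(u)=(1-P_\kappa)\bigl((1-P_{\kappa/2})f(\ell)+D_1+D_2\bigr),
$$
the function $(1-P_\kappa)U(-t)u(t)$ converges in $\dot H^{-s_0}$ as $t\to\infty$, for every $\kappa>0$. As $u$ is bounded in $H^{-s_0}$, these limits define one element $\varphi_+\in H^{-s_0}$, and (\ref{free}) follows. \hfill$\Box$

\section{Proof of Theorem \ref{ill}}

We now assume $2/n<a<4/(n+1)$. Then $a<1$, $s_0>1/2$ and $a\nu>1/2$. We first construct highly oscillatory free solutions $v_N$ for which $f(v_N)$ has a nonzero weak limit.

\begin{lemma}\label{data}
For large integers $N$ there are radial $\psi_N$ with
$$
\hat\psi_N\in C_0^\infty(\{N/2<|\xi|<5N\}),\qquad \|\psi_N\|_{\dot H^{-1/2}}\lesssim1,
$$
such that $v_N=U(t)\psi_N$ satisfies $|v_N|\lesssim|x|^{-\nu}$ and
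$$
\lim_{N\to\infty}\iint f(v_N)\,\bar\zeta_0\,dx\,dt=c_0\ne0
$$
for some $\zeta_0\in C_0^\infty((0,1)\times(\R^n\setminus\{0\}))$.
\end{lemma}

\begin{proof}
Let $(k_1,k_2,k_3)=(1,3,4)$ and $e_j^\pm(\tau,y)=e^{i(\pm k_jy-k_j^2\tau)}$. We write $\Av$ for the mean over all the $2\pi$-periodic variables. For small real $d_2,d_3$ and $z=(d_2e_2^++d_3e_3^+)/e_1^+$, the function
$$
\Psi(d_2,d_3)=\Av f(e_1^++d_2e_2^++d_3e_3^+)=\Av\bigl[e_1^+(1+z)^{1+a/2}(1+\bar z)^{a/2}\bigr]
$$
is analytic. Among the terms containing $d_2^2d_3$, only the one coming from $z\bar z^2$ with the character $(e_1^+)^2(e_2^+)^{-2}e_3^+$ has zero frequency in $y$. This character equals $1$, since $2-6+4=0$ and $2-18+16=0$. The coefficient of $d_2^2d_3$ in $\Psi$ is thus $(1+\frac a2)\binom{a/2}2\ne0$. Fix $d_2,d_3$ with $\Psi(d_2,d_3)\ne0$, and put $d_1=1$.

For continuous $2\pi$-periodic functions $\Theta_1,\Theta_2,\Theta_3$ define
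$$
V(r;s,\tau,y)=\sum_{j=1}^3\sum_\pm e^{\mp i\nu\pi/2}\,\Theta_j\Bigl(s\mp\frac r{2k_j}\Bigr)e_j^\pm(\tau,y),\qquad \mu(r)=\Av f(V(r;\cdot)).
$$
The function $\mu$ is continuous. Take $\Theta_j(s)=d_j\Theta(s+1/(2k_j))$, where $\Theta\ge0$ is continuous, not identically zero, and supported in $|s|<1/100$ modulo $2\pi$. At $r=1$ the three terms with the sign $+$ have the common envelope $\Theta(s)$, while the other three have the envelopes $\Theta(s+1/k_j)$. These four envelopes have disjoint supports. Since $f(e_j^-)=e_j^-$ has mean zero,
$$
\mu(1)=e^{-i\nu\pi/2}\,\Psi(d_2,d_3)\Av\Theta^p\ne0 .
$$
By uniform approximation we may replace the $\Theta_j$ by trigonometric polynomials $\Theta_j(s)=\sum_ld_{jl}e^{-ils}$ and keep $\mu(1)\ne0$.

Choose $\theta$ with $\tilde\theta\in C_0^\infty(\R)$ and $\theta(1/2)\ne0$. Let $\psi_N$ correspond under (\ref{rep}) to
$$
\gamma_N(t)=\theta(t)\sum_{j,l}d_{jl}e^{-i\omega_{jl}t},\qquad \omega_{jl}=N^2k_j^2+lN .
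$$
The norms $\|\tilde\gamma_N\|_{L^1}$ and $\|\tilde\gamma_N\|_{L^2}$ are bounded. This gives the stated bounds on $v_N$ and $\psi_N$.

Let $r$ stay in a compact subset of $(0,\infty)$. For $\omega=\omega_{jl}+O(1)$ we have $\sqrt\omega=Nk_j+l/(2k_j)+O(1/N)$. Hence (\ref{bes}) and (\ref{rep}) yield
$$
r^\nu v_N(t,r)=c_n\theta(t)\,V(r;Nt,N^2t,Nr)+O(1/N).
$$
Each nontrivial character $e^{i(l_1Nt+l_2N^2t+l_3Nr)}$ tends weakly to zero. Approximating $f(V)$ uniformly by trigonometric polynomials in $(s,\tau,y)$ with coefficients continuous in $r$, we conclude that
$$
f(v_N)\longrightarrow c_n^p\,r^{-p\nu}f(\theta(t))\,\mu(r)
$$
as distributions on $x\ne0$. The limit is continuous and is nonzero at $t=1/2$, $r=1$. This provides $\zeta_0$.
\end{proof}

Recall that $L^2$-solutions belong locally in time to all the Strichartz spaces \cite{Ts,KT}. They are radial if the data are.

\begin{lemma}\label{stab}
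Let $\varphi\in L^2$ be radial, and suppose that $v=U(t)\varphi$ satisfies $|v|\le\eps|x|^{-\nu}$. Suppose that the $L^2$-solution $u$ with data $\varphi$ exists on $[0,1]$. If $\eps$ is small enough, depending only on $n,p,\lambda$, then
$$
\|u-v\|_{L^p(E)}\le C_E\,\eps^p
$$
for every compact $E\subset[0,1]\times\R^n$.
\end{lemma}

\begin{proof}
Put $w=u-v=-i\lambda\Gamma f(u)$. We shall find a norm $Z$ which controls the $L^p(E)$ norm and satisfies
\begin{equation}\label{boot}
\|w\|_{Z(0,T)}\lesssim\eps^p+\|w\|_{Z(0,T)}^p\qquad(0<T\le1).
\end{equation}
The left side will be finite and continuous in $T$, and will vanish at $T=0$. The lemma then follows by continuity.

\smallskip
{\it Case 1: $a\nu\le1$.} Take $Z=L^m_tL^{p+1}_x$ with $2/m=n/2-n/(p+1)$. We have $|f(u)|\lesssim\eps^p|x|^{-p\nu}+|w|^p$. Since $1/2<a\nu<3/2$, the function $|x|^{-p\nu}$ belongs to $L^{2n/(n+2)}+L^2$. Since $a<4/n$, H\"older's inequality in time bounds $|w|^p$ in $L^{m'}_tL^{(p+1)'}_x$ by $\|w\|_Z^p$. The Strichartz estimates \cite{KT} give (\ref{boot}).

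\smallskip
{\it Case 2: $a\nu>1$.} For a small $\vartheta>0$ put
$$
W=|x|^{\vartheta-1/2}\jx^{-2\vartheta},\qquad \|w\|_Z=\|Ww\|_{L^2}.
$$
This norm of $w$ is finite, because $W\in L^n+L^\infty$ and $w\in L^2_tL^{2n/(n-2)}_x\cap L^\infty_tL^2_x$. Since $\int_0^\infty W^2\,dr<\infty$, we have $\|v\|_{Z(0,1)}\lesssim\eps$. For the same reason, (\ref{kato}) and (\ref{rad}) give
$$
\|U(t)g\|_{Z(0,1)}\lesssim\|g\|_{H^{-1/2}}.
$$
Next let $m=(2/p)'=2/(1-a)$ and
$$
s_\pm=\frac n2-\frac{n+2}m-\Bigl(\frac12\pm\vartheta\Bigr)p=\frac{(n+1)a}2-\frac32\mp\vartheta p .
$$
For small $\vartheta$ we have $s_\pm>a-\frac12=\frac12-\frac2m$, because $a\nu>1$. We also have $s_\pm<\frac12<\frac n2-\frac2m$, because $a<4/(n+1)$. Now $W^{-p}\lesssim\sum_\pm|x|^{(1/2\pm\vartheta)p}$, so Corollary \ref{loc} and (\ref{leb}) give
$$
\|W^{-p}U(t)g\|_{L^m((0,1)\times\R^n)}\lesssim\|g\|_{H^{1/2}}.
$$
By duality and Lemma \ref{ck}, which applies since $2/p<2$, we obtain $\|\Gamma F\|_Z\lesssim\|W^pF\|_{L^{2/p}}$. With $F=f(u)$, the right side equals $\|v+w\|_Z^p$. This proves (\ref{boot}).
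\end{proof}

To prove Theorem \ref{ill}, take $\varphi_N=\eps\psi_N$ with a small $\eps>0$ independent of $N$. Then
$$
\|\varphi_N\|_{\dot H^{-s_0}}\lesssim N^{1/2-s_0}\longrightarrow0 .
$$
If $u_N$ exists on $[0,1]$, then Lemma \ref{stab} and H\"older's inequality give
$$
\|f(u_N)-f(\eps v_N)\|_{L^1(\operatorname{supp}\zeta_0)}\le C\eps^{2p-1},
$$
with $C$ independent of $N$ and $\eps$. Put $\zeta=(i\partial_t+\Delta)\zeta_0$. By the equation and Lemma \ref{data},
$$
\iint u_N\bar\zeta\,dx\,dt=\lambda\iint f(u_N)\bar\zeta_0\,dx\,dt=\lambda\eps^p\bigl(c_0+o(1)+O(\eps^{a})\bigr)\qquad(N\to\infty).
$$
Fix $\eps$ so small that the last error is at most $|c_0|/4$. The theorem then holds with $c=|\lambda c_0|\eps^p/2$. \hfill$\Box$

\end{document}
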